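\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\sD{{\mathfrak D}} \def\sE{{\mathfrak E}} \def\sF{{\mathfrak F}}
\def\sG{{\mathfrak G}} \def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sP{{\mathfrak P}} \def\sQ{{\mathfrak Q}} \def\sU{{\mathfrak U}}
\def\sX{{\mathfrak X}} \def\sZ{{\mathfrak Z}}
\def\dR{{\mathbb R}} \def\bB{{\boldsymbol B}}
\def\I{{\rm i}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\cmul}{\overline{mul}}
\DeclareMathOperator{\cdom}{\overline{dom}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\hplus}{\mathbin{\widehat{+}}}
\newcommand{\hoplus}{\mathbin{\widehat{\oplus}}}
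\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Operator parts and Cartesian decompositions]
{Closable operator parts and selfadjoint \\ Cartesian decompositions of linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a linear relation in a Hilbert space. Hassi, de Snoo, and
Szafraniec determined when $A$ has an operator part with range
orthogonal to $\mul A^{**}$, and when $A=U_1+\I U_2$ with symmetric
$U_1$ and $U_2$. Here orthogonality is dropped in the first problem and
selfadjointness is required in the second. An operator range relation
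is shown to have a closable operator part if and only if $\cmul A$ and
$\mul A^{**}$ have the same dimension. In a separable space all
relations $U_1+\I U_2$ with selfadjoint $U_1$ and $U_2$ are
characterized. If $\mul A^*$ is infinite-dimensional, the evident
necessary conditions are sufficient. If it is finite-dimensional, in
particular if $A$ is densely defined, they are not, and the remaining
obstruction consists of exactly three index inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Some background}

By a \textit{relation} in a complex Hilbert space $\sH$ is meant a
linear subspace $A$ of $\sH\times\sH$; operators are identified with
their graphs. The notation follows \cite{HSS}. Thus $A^*$ is the adjoint,
$A^{**}$ is the closure, $\mul A=\{g;\,\{0,g\}\in A\}$, and
$A_{\rm mul}=\{0\}\times\mul A$. One has $\mul A^*=(\dom A)^\perp$. The
sum of two relations as subspaces is written $A_1\hplus A_2$, whereas
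\[
 A_1+A_2=\{\,\{f,g_1+g_2\};\ \{f,g_1\}\in A_1,\ \{f,g_2\}\in A_2\,\}.
\]
Any operator $B$ with $A=B\hplus A_{\rm mul}$ will be called an
\textit{operator part} of $A$; no condition is put on its range. The
relation $A$ is \textit{formally domain tight} if
$\dom A\subset\dom A^*$, and \textit{domain tight} if equality holds.

Two examples introduce the problems of this paper. In the first one a
good operator part exists, but orthogonal projection does not find it.

\begin{example}\label{ex1}
In $\sH=L^2(0,1)$ fix a unit vector $e$ and let
\[
 A=\{\,\{f,f(0)e+m\};\ f\in H^1(0,1),\ m\perp e\,\}.
\]
Then $\mul A=\{e\}^\perp$ and $\mul A^{**}=\sH$. The only operator part
with range orthogonal to $\mul A$ is $f\mapsto f(0)e$, which is not
closable. But if $V$ maps $\sH$ isometrically into $\{e\}^\perp$, then
$f\mapsto f(0)e+Vf'$ is a closed operator part.
\end{example}

In the second example the real and imaginary parts have selfadjoint
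extensions, but these cannot be used as components.

\begin{example}\label{ex2}
Let $S$ be a closed densely defined symmetric operator with deficiency
indices $(1,1)$. If $S=U_1+\I U_2$ with selfadjoint $U_j$, then $U_2$
vanishes on $\dom S$. Hence $U_2=0$ and $S=U_1$, which is impossible. In
contrast, $(1+\I)S=U_1+\I U_2$ for any two different selfadjoint
extensions $U_1$, $U_2$ of $S$.
\end{example}

\subsection{Decompositions of relations}

Hassi, de Snoo, and Szafraniec \cite{HSS} call $A$ \textit{decomposable}
if it has an operator part with range orthogonal to $\mul A^{**}$. Such
a part is closable, and they propose decomposability as the analog of
closability for relations. Their criterion \cite[Theorem~3.10]{HSS} is
that the orthogonal projection onto $\mul A^{**}$ maps $\ran A$ into
$\mul A$; it forces $\cmul A=\mul A^{**}$. The later papers
\cite{HSeS,HS} parametrize operatorwise sums of a closable and a
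singular component, and \cite{ACMM} applies the criterion to multivalued
projections.

The first result concerns arbitrary closable operator parts. For every
relation which is an operator range, Theorem~\ref{thmA} states that
\begin{equation}\label{introA}
 A \text{ has a closable operator part}
 \quad\Longleftrightarrow\quad \dim\cmul A=\dim\mul A^{**}.
\end{equation}
Thus only the Hilbert dimensions of the two subspaces matter. The
implication from left to right holds for all relations, and the converse
fails for some.

A \textit{Cartesian decomposition} is an identity $A=U_1+\I U_2$ with
symmetric relations $U_1$, $U_2$. By \cite[Theorem~5.8]{HSS} it exists
if and only if $A$ is formally domain tight. The components constructed
there have the domain of $A$ and need not even be closed. Call the
decomposition \textit{selfadjoint} if $U_1$ and $U_2$ are selfadjoint,
as they are for bounded everywhere defined operators and for normal
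operators. The main result, Theorems~\ref{thmB} and \ref{thmC}, decides
for every relation in a separable space whether such a decomposition
exists. The relation must be a formally domain tight operator range, and
the further conditions are as follows.
\begin{enumerate}
\item If $\dim\mul A^*=\infty$, then $\mul A$ must be finite-dimensional
or contain an infinite-dimensional closed subspace. Nothing else is
needed.
\item If $\dim\mul A^*<\infty$, let $S_1$, $S_2$ be the closures of the
real and imaginary parts of $A$, compressed to $\cdom A$. Each must have
equal deficiency indices, $\dom S_1\cap\dom S_2$ must equal $\dom A$,
and three index inequalities must hold.
\end{enumerate}
For a densely defined $A$ and finite deficiency indices $(n_j,n_j)$ the
inequalities read
\begin{equation}\label{three}
\begin{gathered}
 \dim\frac{\dom S_1^*\cap\dom S_2}{\dom A}\le n_1,\qquad
 \dim\frac{\dom S_1\cap\dom S_2^*}{\dom A}\le n_2,\\
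 \dim\frac{\dom S_1^*\cap\dom S_2^*}{\dom A}\le n_1+n_2 .
\end{gathered}
\end{equation}
None of them follows from the other conditions.

The closest earlier results on this question go back to von Neumann's
theorem \cite{vN} on selfadjoint operators whose domains intersect
trivially; see \cite{FW,AZ} for refinements. The existence of such a
pair is the case $A=\{0\}\times\{0\}$ of (i). Kaufman \cite{Kau} showed
that an operator whose graph is an operator range is a sum of two closed
operators. The possible sizes of $\dom A\cap\dom A^*$ are studied in
\cite{AT}, closed domain tight operators in \cite{Sch}, and compressions
of selfadjoint extensions of nondensely defined symmetric operators in
\cite{Ar}. Two tools used below have precedents: Baire category
arguments for operator ranges (see \cite{Ni}), and the convexity of
joint essential numerical ranges (see \cite{LP}).

Separability is not needed for \eqref{introA}, but it is assumed for
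Cartesian decompositions. Von Neumann's theorem fails in nonseparable
spaces \cite{ES}, and that case is not treated here.

\subsection{Brief description}

Section~2 collects the tools. Closable operator parts are the subject of
Section~3. In Section~4 the index is defined, and it is determined when
an operator range in a product of two Kre\u{\i}n spaces can be avoided
by a product of Lagrangian subspaces. Section~5 derives the
characterization of selfadjoint Cartesian decompositions from this and
closes with examples.

\section{Preliminaries}

This section fixes notation and recalls some standard facts. Subspaces
are not assumed to be closed, and $\codim$ means algebraic codimension.
Outside Section~3 all infinite dimensions are denoted by $\infty$.

\subsection{Operator ranges}

An \textit{operator range} is the range of a bounded operator between
Hilbert spaces; see \cite{FW}. This operator may be taken injective or,
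alternatively, nonnegative. An operator range is complete in a Hilbert
norm stronger than the ambient one. That norm is unique up to
equivalence, and it is separable if the ambient space is. Finite sums and
intersections of operator ranges, and their images and preimages under
bounded operators, are operator ranges.

Let the relation $A$ be an operator range, equipped with such a norm.
Then $A_{\rm mul}$ is closed in $A$, and its orthogonal complement in
this norm is an operator part $T$. The norms of $T$ and $A_{\rm mul}$
turn $\sD=\dom A$ and $\sM=\mul A$ into Hilbert spaces, continuously
embedded in $\sH$, with
\begin{equation}\label{param}
 A=\{\,\{f,Tf+m\};\ f\in\sD,\ m\in\sM\,\},\qquad T\in\bB(\sD,\sH).
\end{equation}
By the closed graph theorem, each closable operator in $\sH$ with domain
$\sD$ belongs to $\bB(\sD,\sH)$.

\subsection{Real and imaginary parts}\label{reim}

Let $A$ be formally domain tight. Put $\sH_0=\cdom A$ and
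$\sH_1=\mul A^*$, with orthogonal projections $P_0$ and $P_1$. Then
$\sH=\sH_0\oplus\sH_1$ and $\mul A\subset\mul A^{**}\subset\sH_1$. Hence
\[
 \tfrac12P_0(A+A^*)\quad\text{and}\quad\tfrac1{2\I}P_0(A-A^*)
\]
are symmetric operators in $\sH_0$ with the dense domain $\dom A$. Their
closures are denoted by $S_1$ and $S_2$; the adjoints $S_j^*$ are taken
in $\sH_0$. On $\dom A$ one has $P_0A=S_1+\I S_2$. Taking real and
imaginary parts of the quadratic form shows that no other pair of
symmetric operators in $\sH_0$ with domain $\dom A$ has this property.

\subsection{Kre\u{\i}n spaces and compressions}

For the following facts see \cite{AI}. The maximal uniformly positive
subspaces of a Kre\u{\i}n space $(\sK,[\cdot,\cdot])$ are the positive
parts of the fundamental decompositions $\sK=\sK^+\oplus\sK^-$. Each
uniformly definite subspace lies in a maximal one. A subspace $\sL$ is
\textit{Lagrangian} if it equals its orthogonal companion. For any
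fundamental decomposition this means that $\sL$ is the graph of a
unitary operator from $\sK^+$ onto $\sK^-$; in particular
$\sK=\sK^+\dotplus\sL$. The space is \textit{balanced} if
$\dim\sK^+=\dim\sK^-$.

If $T$ is a closed symmetric relation, then $T^*/T$ with the form induced
by
\[
 [\{f,f'\},\{g,g'\}]=-\I\bigl((f',g)-(f,g')\bigr)
\]
is a Kre\u{\i}n space. It is balanced precisely when $T$ has equal
deficiency indices, and its Lagrangian subspaces are the quotients $U/T$
with $U$ a selfadjoint extension of $T$.

The next lemma is due to Stenger \cite{St} for operators; see \cite{ACD}
for relations.

\begin{lemma}\label{stenger}
Let $U$ be a selfadjoint relation in $\sH$ and let $P'$ be the orthogonal
projection onto a closed subspace $\sH'$ of finite codimension. Then the
compression $\{\{f,P'f'\};\,\{f,f'\}\in U,\ f\in\sH'\}$ is selfadjoint
in $\sH'$.
\end{lemma}

\begin{proof}
Let $V=\{0\}\times(\sH')^\perp$, so that $V\subset V^*=\sH'\times\sH$.
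As $V$ is finite-dimensional, $(U\cap V^*)^*=U\hplus V$. Hence
$R=(U\cap V^*)\hplus V$ satisfies $R^*=(U\hplus V)\cap V^*=R$. Finally,
$R$ is the orthogonal sum of the compression and $V$.
\end{proof}

\section{Componentwise decompositions with a closable operator part}

In this section $\sH$ is arbitrary and $\dim$ is the Hilbert dimension.

\subsection{A dimension criterion}

\begin{theorem}\label{thmA}
Let $A$ be a relation in a Hilbert space $\sH$ and consider the
statements:
\begin{enumerate}
\item $A=B\hplus A_{\rm mul}$ for some closable operator $B$;
\item $\dim\cmul A=\dim\mul A^{**}$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. If $A$ is an operator range, the two
statements are equivalent.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) If $\mul A$ is finite-dimensional, then
$B^{**}\hplus A_{\rm mul}$ is closed, so that $\mul A^{**}=\mul A$.
Otherwise write the dense operator range $\dom B^*$ as $\ran R$, where
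$R\in\bB(\sH)$ is nonnegative and injective. The closed span $\sH'$ of
the spaces $R^n(\mul A)$, $n\ge0$, reduces $R$ and has the dimension of
$\cmul A$. The subspace $R(\sH\ominus\sH')$ is dense in
$\sH\ominus\sH'$ and lies in $\dom B^*\cap(\mul A)^\perp=\dom A^*$.
Therefore $\cmul A\subset\mul A^{**}=(\dom A^*)^\perp\subset\sH'$.

(ii) $\Longrightarrow$ (i) If the common dimension $\kappa$ is finite,
then $\mul A=\mul A^{**}$, and $A$ is decomposable by the criterion of
\cite{HSS} quoted above. So let $\kappa$ be infinite.

\textit{Step 1.} Let $\sH$ be separable. Use \eqref{param}, and let
$\iota:\sD\to\sH$ and $\jmath:\sM\to\sH$ be the embeddings. For
$C\in\bB(\sD,\sM)$ the operator $B=T+\jmath C$ is an operator part of
$A$. If $T^\sharp\in\bB(\sH,\sD)$ is the adjoint of $T\in\bB(\sD,\sH)$,
then
\begin{equation}\label{adjdom}
 k\in\dom B^*\quad\Longleftrightarrow\quad
 T^\sharp k+C^*\jmath^*k\in\ran\iota^*.
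\end{equation}
Since $\jmath^*$ has infinite rank, the preimage under $\jmath^*$ of a
finite-dimensional subspace is nowhere dense. Hence there is a dense
sequence in $\sH$ whose image under $\jmath^*$ is linearly independent.
The Gram--Schmidt process gives vectors $l_n$ with dense span such that
the vectors $e_n=\jmath^*l_n$ are orthonormal in $\sM$. As $\ran\iota^*$
is dense in $\sD$, there are $x_n\in\ran\iota^*$ with
$\|x_n-T^\sharp l_n\|_\sD<2^{-n}$, $n\ge1$. Define
$C^*e_n=x_n-T^\sharp l_n$, and $C^*=0$ on the orthogonal complement of
the $e_n$. Then $\|C\|\le1$, and $l_n\in\dom B^*$ for all $n$ by
\eqref{adjdom}. Thus $B$ is closable.

\textit{Step 2.} In general, write $A=\ran G$ with a nonnegative
$G\in\bB(\sH\times\sH)$. The four matrix entries of $G$ generate a
separable $C^*$-algebra, so $\sH$ is an orthogonal sum of separable
subspaces $\sH_\alpha$ which reduce all of them. In the range norm of
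$G$, the relation $A$ is the Hilbert sum of the corresponding relations
$A_\alpha$ in $\sH_\alpha$. The spaces $\cmul A$ and $\mul A^{**}$ split
accordingly. Put
\[
 I_0=\{\alpha;\,\mul A_\alpha\ne\{0\}\}\ \subset\
 I=\{\alpha;\,\mul A_\alpha^{**}\ne\{0\}\}.
\]
If $\kappa$ is countable, then $I$ is countable; merge its summands into
one. Otherwise $I_0$ and $I$ both have cardinality $\kappa$. Partition
$I$ into countable sets, each containing infinitely many elements of
$I_0$, and merge the summands in each set. Now every $A_\alpha$ is a
closable operator or has an infinite-dimensional multivalued part. Take
$C_\alpha=0$ in the first case, and $C_\alpha$ from Step~1 in the second.
Then $C=\bigoplus C_\alpha$ is bounded, and the domain of the adjoint of
$T+\jmath C$ contains a dense subspace of each $\sH_\alpha$.
\end{proof}

\subsection{Relations which are not operator ranges}

\begin{corollary}
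Let $A$ be a relation such that $\mul A$ is an operator range, for
instance a closed subspace. Then $A$ has a closable operator part if and
only if $\dim\cmul A=\dim\mul A^{**}$ and $A$ is contained in an operator
range relation $R$ with $\mul R=\mul A$.
\end{corollary}

\begin{proof}
If $B$ is a closable operator part, take $R=B^{**}\hplus A_{\rm mul}$.
Conversely, apply Theorem~\ref{thmA} to $R\cap A^{**}$ and restrict the
resulting operator to $\dom A$.
\end{proof}

\begin{example}
Let $\psi$ be a discontinuous linear functional on an
infinite-dimensional space $\sH$, let $\|e\|=1$, and let
$A=\{\{f,\psi(f)e+m\};\,f\in\sH,\ m\perp e\}$. Then (ii) in
Theorem~\ref{thmA} holds. A closable operator part $B$ would be
everywhere defined, hence bounded, although $(Bf,e)=\psi(f)$. So the
dimension condition alone is not sufficient for arbitrary relations.
\end{example}

\section{Operator ranges and Lagrangian subspaces}

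In this section $\sK_1$ and $\sK_2$ are separable balanced Kre\u{\i}n
spaces, one of which may be trivial. Fundamental symmetries $J_j$ are
fixed, which makes $\sK=\sK_1\times\sK_2$ a Hilbert space. A
\textit{Lagrangian pair} is a product $\sL=\sL_1\times\sL_2$ of
Lagrangian subspaces. For a subspace $\sE\subset\sK$ put
$\sE_j=\sE\cap\sK_j$, regarded as a subspace of $\sK_j$.

\subsection{The index of a subspace}

\begin{definition}\label{defind}
A \textit{reference subspace} of $\sK$ is a subspace $\sF$ which is
maximal uniformly positive for $a[\cdot,\cdot]_1+b[\cdot,\cdot]_2$ with
some nonzero real numbers $a$, $b$. The \textit{index} of a subspace
$\sE\subset\sK$ is
\[
 \ind\sE=\dim\sE/(\sE\cap\sF)-\dim\sF/(\sE\cap\sF),
\]
where $\sF$ is any reference subspace for which the last dimension is
finite. If there is no such $\sF$, then $\ind\sE=-\infty$. The index of
$\sE_j$ is formed in $\sK_j$, where the reference subspaces are the
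maximal uniformly definite subspaces of either sign.
\end{definition}

In finite dimensions $\ind\sE=\dim\sE-\frac12\dim\sK$. Part (i) of the
next lemma shows that the index does not depend on $\sF$.

\begin{lemma}\label{formula}
Let $\sE$ be a subspace of $\sK$.
\begin{enumerate}
\item If $\ind\sE>-\infty$, then for every Lagrangian pair $\sL$ the
codimension of $\sE+\sL$ is finite and
$\ind\sE=\dim(\sE\cap\sL)-\codim(\sE+\sL)$.
\item Suppose that $\sE$ is orthogonal, for
$[\cdot,\cdot]_1+[\cdot,\cdot]_2$, to an infinite-dimensional subspace
whose elements $(n_1,n_2)$ satisfy $[n_1,n_1]_1=[n_2,n_2]_2=0$. Then
$\ind\sE=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sF$ be a reference subspace with weights $a$, $b$, such that
$\sF'=\sE\cap\sF$ has finite codimension $d$ in $\sF$.

(i) The pair $\sL$ is Lagrangian for the weighted form, so
$\sK=\sF\dotplus\sL$. Hence the natural map $\sE/\sF'\to\sK/(\sF'+\sL)$
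has a $d$-dimensional target. Its kernel is isomorphic to $\sE\cap\sL$
and its cokernel to $\sK/(\sE+\sL)$.

(ii) Since $d<\infty$, some nonzero $(n_1,n_2)$ in the given subspace is
orthogonal to all of $\sF$. Then $(n_1/a,n_2/b)$ lies in the companion of
$\sF$ for the weighted form, so it is negative. But it is neutral. Thus
no such $\sF$ exists.
\end{proof}

\begin{lemma}\label{singular}
Let $\sE=\ran X$ with $X\in\bB(\sU,\sK)$, and let $\ind\sE=-\infty$. Then
there are unit vectors $k_n=(k_n^1,k_n^2)$ in $\sK$ such that
\begin{equation}\label{sing}
 k_n\to0\ \text{weakly},\qquad \|X^*k_n\|\to0,
\end{equation}
and $[k_n^j,k_n^j]_j\to0$ for $j=1,2$.
\end{lemma}

\begin{proof}
The space $\sK$ is infinite-dimensional; let $(e_i)$ be an orthonormal
basis. Let $\Sigma\subset\dR^2$ be the set of all limits of
$([k_n^1,k_n^1]_1,[k_n^2,k_n^2]_2)$ along sequences of unit vectors
satisfying \eqref{sing}. By a diagonal argument $\Sigma$ is compact. It
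is also convex. Indeed, given two such sequences $(k_n)$ and $(l_n)$,
pass to a subsequence of the second so that $(k_n,l_n)\to0$ and
$[k_n^j,l_n^j]_j\to0$, and normalize $\sqrt t\,k_n+\sqrt{1-t}\,l_n$.

Suppose that $0\notin\Sigma$. Then there are $\delta>0$ and nonzero reals
$a$, $b$ with $a\sigma_1+b\sigma_2<-\delta$ for all $\sigma\in\Sigma$.
Put $J=aJ_1\oplus bJ_2$. Let $\sX_n\subset\sE$ be the spectral subspace
of $XX^*$ for $[1/n,\infty)$, and let
\[
 \sZ_n=(\sX_n+\lin\{e_1,\dots,e_n\})^\perp .
\]
Any sequence of unit vectors $k_n\in\sZ_n$ satisfies \eqref{sing}. Hence,
for some $n$, one has $(Jk,k)\le-\delta\|k\|^2$ on $\sZ_n$. Extend
$\sZ_n$ to a maximal uniformly negative subspace for $(J\cdot,\cdot)$,
and let $\sF_0$ be its companion, which is maximal uniformly positive.
The operator $J$ carries the form $(J\cdot,\cdot)$ into
$(J^{-1}\cdot,\cdot)$. So $\sF=J\sF_0$ is a reference subspace with
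weights $1/a$, $1/b$. Since $\sF\subset\sZ_n^\perp$, the subspace
$\sF\cap\sX_n$ has codimension at most $n$ in $\sF$. This contradicts
$\ind\sE=-\infty$.
\end{proof}

\begin{lemma}\label{base}
Let $\sE$ be an operator range in $\sK$. Then there is a Lagrangian pair
$\sL$ such that each of $\sE_1+\sL_1\subset\sK_1$,
$\sE_2+\sL_2\subset\sK_2$, and $\sE+\sL\subset\sK$ has infinite
codimension whenever the index of its first summand is $-\infty$.
\end{lemma}

\begin{proof}
Take three sequences in $\sK$, belonging to $\sE_1$, $\sE_2$, and $\sE$:
the sequence from Lemma~\ref{singular} if the index is $-\infty$, and the
zero sequence otherwise. Add the zero sequence as a fourth one.

For $m=1,2,\dots$ choose a term $h_m$ from these four sequences in cyclic
order, going ever further out. At the same time, for each $j$ with
$\dim\sK_j=\infty$, choose unit vectors $p_m^j\in\sK_j^+$ and
$q_m^j\in\sK_j^-$, orthogonal to the earlier ones, such that
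\[
 \dist\bigl(h_m^j,\lin\{p_m^j+q_m^j\}\bigr)<1/m .
\]
This is possible because the components in $\sK_j^+$ and $\sK_j^-$ of a
remote term have almost equal norms, and are almost orthogonal to the
finitely many earlier vectors. Let $\sL_j'$ be the graph of a unitary
operator from $\sK_j^+$ onto $\sK_j^-$ which maps $p_m^j$ to $q_m^j$
whenever $4\nmid m$. It exists because the omitted vectors make both
orthogonal complements infinite-dimensional. If $\dim\sK_j<\infty$, then
$h_m^j\to0$; let $\sL_j'$ be any Lagrangian subspace.

The subspaces $\sL_j=\sK_j\ominus\sL_j'=J_j\sL_j'$ are Lagrangian. If
$\ind\sE=-\infty$, a subsequence of $(k_n)$ satisfies both \eqref{sing}
and $\|P_\sL k_n\|\to0$. So the adjoint of the map $(u,l)\mapsto Xu+l$ on
$\sU\times\sL$ tends to zero along a weakly null sequence of unit
vectors. The range $\sE+\sL$ of this map therefore has infinite
codimension. The same argument applies to $\sE_1$ and $\sE_2$.
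\end{proof}

\subsection{Generic compact perturbations}

For a bounded operator $Y$ between Hilbert spaces put
$\chi(Y)=\dim\ker Y-\codim\ran Y$ if the codimension is finite, and
$\chi(Y)=-\infty$ otherwise. In the first case the range is closed and
its codimension is upper semicontinuous in $Y$. In the second case
$Y^*y_n\to0$ for some orthonormal sequence $(y_n)$. In both cases $\chi$
is unchanged by compact perturbations; see \cite[Chapter~IV, \S5]{Ka}.

\begin{lemma}\label{generic}
Let $\Phi,\Psi\in\bB(\sU,\sG)$ with $\sU$ separable, and put
$Y_\Theta=\Phi-\Theta\Psi$. For all $\Theta$ in a residual subset of the
real Banach space of compact selfadjoint operators in $\sG$,
\[
 \ker Y_\Theta=\ker\Phi\cap\ker\Psi\qquad\text{or}\qquad\ran Y_\Theta=\sG .
\]
In particular, if $\ker\Phi\cap\ker\Psi=\{0\}$ and $\chi(\Phi)\le0$, then
$Y_\Theta$ is injective for these $\Theta$.
\end{lemma}

\begin{proof}
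After restriction to $(\ker\Phi\cap\ker\Psi)^\perp$ it may be assumed
that $\ker\Phi\cap\ker\Psi=\{0\}$.

\textit{Case 1: $\codim\ran\Phi<\infty$.} The integer
$\dim\ker Y_\Theta^*$ is upper semicontinuous, hence locally constant on
a dense open set. Suppose that $\Theta$ is in this set and that there are
nonzero $x\in\ker Y_\Theta$ and $y\in\ker Y_\Theta^*$. Then $\Psi x\ne0$,
so $(\Delta\Psi x,y)\neq0$ for some selfadjoint $\Delta$ of finite rank.
For small real $t$ the kernels of $Y_{\Theta+t\Delta}^*$ have constant
dimension, and $Y_\Theta^*$ is bounded below on the orthogonal complement
of its kernel. Hence there are $y_t\in\ker Y_{\Theta+t\Delta}^*$ with
$y_t\to y$ as $t\to0$. But
\[
 0=(Y_{\Theta+t\Delta}x,y_t)=-t(\Delta\Psi x,y_t),
\]
a contradiction.

\textit{Case 2: $\codim\ran\Phi=\infty$.} For $e\in\sU$ and
$\varepsilon>0$ the set of all $\Theta$ with
$\dist(e,\ran Y_\Theta^*)<\varepsilon$ is open. It suffices to show that
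it is dense: since $\sU$ is separable, $\ran Y_\Theta^*$ is then dense
for a residual set of $\Theta$.

Fix $\Theta$ and write $Y=Y_\Theta$. Since $\ker Y\cap\ker\Psi=\{0\}$,
there are $u,v\in\sG$ with $\|e-Y^*u-\Psi^*v\|<\varepsilon/2$. Take an
orthonormal sequence with $Y^*y_n\to0$. For $s>\|u\|$ put
\[
 w=u+sy_n,\qquad v'=v-\I\,\frac{\IM(v,w)}{\|w\|^2}\,w .
\]
Then $(v',w)$ is real, so that
\[
 \Delta=-\frac{(\cdot,w)v'+(\cdot,v')w}{\|w\|^2}
        +\frac{(v',w)}{\|w\|^4}(\cdot,w)w
\]
is selfadjoint, with $\Delta w=-v'$ and $\|\Delta\|\le3\|v'\|/\|w\|$.
Moreover,
\[
 Y_{\Theta+\Delta}^*w=Y^*u+\Psi^*v+sY^*y_n+\Psi^*(v'-v).
\]
For fixed $s$ one has $\liminf_n\|w\|\ge s$ and
$\limsup_n\|v'-v\|\le|(v,u)|/s$. Choosing first $s$ and then $n$ large
makes $\|\Delta\|$ as small as desired and gives
$\|e-Y_{\Theta+\Delta}^*w\|<\varepsilon$.

For the last assertion, note that a surjective $Y_\Theta$ satisfies
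$\dim\ker Y_\Theta=\chi(\Phi)$.
\end{proof}

\subsection{Avoiding an operator range}

\begin{theorem}\label{avoid}
Let $\sE$ be an operator range in $\sK_1\times\sK_2$ and let $r\ge0$ be
an integer. Then the following statements are equivalent:
\begin{enumerate}
\item there is a Lagrangian pair $\sL$ with $\sE\cap\sL=\{0\}$ and
$\codim(\sE+\sL)\ge r$;
\item $\ind\sE_1\le0$, $\ind\sE_2\le0$, and $\ind\sE\le-r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) Apply Lemma~\ref{formula}\,(i) to $\sE_1$,
$\sE_2$, and $\sE$.

(ii) $\Longrightarrow$ (i) Let $\sL$ be as in Lemma~\ref{base} and put
$\sG_j=\sK_j\ominus\sL_j$. Each element of $\sK_j$ is uniquely of the
form $\I x+J_jy$ with $x,y\in\sG_j$. For a bounded selfadjoint $\Theta_j$
in $\sG_j$ the equation $x=\Theta_jy$ defines a Lagrangian subspace
$\sL_j(\Theta_j)$, and $\sL_j(0)=\sL_j$. Write $\sE=\ran X$ with an
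injective $X\in\bB(\sU,\sK)$, and let $\I\Phi_j+J_j\Psi_j$ be the $j$-th
component of $X$. For compact selfadjoint $\Theta_j$ put
\[
 Y_j=\Phi_j-\Theta_j\Psi_j,\qquad Y=(Y_1,Y_2):\sU\to\sG_1\times\sG_2 .
\]
With $\sL(\Theta)=\sL_1(\Theta_1)\times\sL_2(\Theta_2)$, the kernel and
the cokernel of $Y$ are isomorphic to $\sE\cap\sL(\Theta)$ and
$\sK/(\sE+\sL(\Theta))$. The preimages of $\sE_1$ and $\sE_2$ under $X$
are
\[
 \sU_1=\ker\Phi_2\cap\ker\Psi_2,\qquad\sU_2=\ker\Phi_1\cap\ker\Psi_1 .
\]
Lemmas~\ref{formula} and \ref{base} give, first for $\Theta=0$ and then
for all compact $\Theta_j$,
\begin{equation}\label{chis}
 \chi(Y_j|_{\sU_j})=\ind\sE_j\le0,\qquad\chi(Y)=\ind\sE\le-r .
\end{equation}

Choose $\Theta_1$ so that Lemma~\ref{generic} applies to $\Phi_1,\Psi_1$
both on $\sU$ and on $\sU_1$. Then $Y_1$ is injective on $\sU_1$. Hence
$\Phi_2$ and $\Psi_2$ have no common kernel on $\sU'=\ker Y_1$. Moreover,
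$\sU'=\sU_2$ or $Y_1$ is surjective. In the first case
$\chi(\Phi_2|_{\sU'})=\ind\sE_2$. In the second case $\Phi_2|_{\sU'}$ and
$(Y_1,\Phi_2)$ have the same kernel and isomorphic cokernels, so that
$\chi(\Phi_2|_{\sU'})=\ind\sE$. In either case
$\chi(\Phi_2|_{\sU'})\le0$, and Lemma~\ref{generic} provides $\Theta_2$
such that $Y_2$ is injective on $\sU'$. Then $Y$ is injective, and
$\codim\ran Y\ge r$ by \eqref{chis}.
\end{proof}

\section{Selfadjoint Cartesian decompositions of relations}

From now on $\sH$ is separable. Theorem~\ref{avoid} will be applied to
the selfadjoint extensions of two symmetric relations.

\subsection{Pairs of symmetric relations}

Let $T_1$ and $T_2$ be closed symmetric relations, each with equal
deficiency indices, and let $\sK_j=T_j^*/T_j$. Define
\begin{equation}\label{defE}
 \sE(T_1,T_2)=\bigl\{\,(\{f,g_1\}+T_1,\ \{f,g_2\}+T_2);\
 \{f,g_j\}\in T_j^*,\ j=1,2\,\bigr\}\subset\sK_1\times\sK_2 .
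\end{equation}
This is an operator range, being a bounded image of a closed space of
triples $(f,g_1,g_2)$.

\begin{lemma}\label{dict}
Let $U_j$ be selfadjoint extensions of $T_j$, let $\sL_j=U_j/T_j$, and
let $\sE=\sE(T_1,T_2)$.
\begin{enumerate}
\item If $\sE\cap\sL=\{0\}$, then $U_1+\I U_2=T_1+\I T_2$.
\item If $T_1$ and $T_2$ are densely defined, then $\sE\cap\sL=\{0\}$ if
and only if $\dom U_1\cap\dom U_2=\dom T_1\cap\dom T_2$. Moreover,
\[
 \codim(\sE+\sL)=\dim\frac{\dom T_1^*+\dom T_2^*}{\dom U_1+\dom U_2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $\sE\cap\sL=\{0\}$ means that $\{f,g_j\}\in U_j$ for
$j=1,2$ implies $\{f,g_j\}\in T_j$ for $j=1,2$. This gives (i) and the
first part of (ii). For $f_j\in\dom T_j^*$, the pair of classes of $f_1$
and $f_2$ belongs to $\sE+\sL$ precisely when $f_1-u_1=f_2-u_2$ for some
$u_j\in\dom U_j$. Hence $(f_1,f_2)\mapsto f_1-f_2$ induces an isomorphism
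of the two quotients.
\end{proof}

\begin{lemma}\label{nec}
If $A=U_1+\I U_2$ with selfadjoint $U_j$, then $A$ is a formally domain
tight operator range, and $\mul A=\mul U_1+\mul U_2$.
\end{lemma}

\begin{proof}
One has $U_1-\I U_2\subset A^*$, and $A$ is a bounded image of the closed
space of triples $(f,g_1,g_2)$ with $\{f,g_j\}\in U_j$. The last identity
follows from the definition of the sum.
\end{proof}

\subsection{Domains whose closure has infinite codimension}

\begin{theorem}\label{thmB}
Let $A$ be a relation in a separable Hilbert space with
$\dim\mul A^*=\infty$. Then the following statements are equivalent:
\begin{enumerate}
\item $A$ has a selfadjoint Cartesian decomposition;
\item $A$ is a formally domain tight operator range, and $\mul A$ is
finite-dimensional or contains an infinite-dimensional closed subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) Use Lemma~\ref{nec}; the spaces $\mul U_j$ are
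closed.

(ii) $\Longrightarrow$ (i) Use the notation of \eqref{param} and
Subsection~\ref{reim}.

\textit{Step 1.} There are closed subspaces $\sM_j$ and
infinite-dimensional closed subspaces $\sZ_j$ of $\sH_1$ such that
\[
 \sM_1+\sM_2=\sM,\qquad\sZ_j\perp\sM_j,\qquad\sZ_1\perp\sZ_2 .
\]
If $\sM$ is finite-dimensional, this is clear with $\sM_j=\sM$. Otherwise
$\sM$ contains a closed subspace $\sX=\sZ_1\oplus\sZ_2\oplus\sZ_3$ with
three infinite-dimensional summands. Write the operator range
$\sM\cap\sX^\perp$ as $\ran G$ with $G\in\bB(\sZ_3,\sX^\perp)$, and take
\[
 \sM_1=\sZ_2\oplus\sZ_3,\qquad\sM_2=\sZ_1\oplus\{\,u+Gu;\ u\in\sZ_3\,\}.
\]

\textit{Step 2.} Let $\Omega_j$ map the Hilbert space $\sD$ isometrically
into $\sZ_j$, let $\lambda>\|T\|$, and put
\[
 C_1=P_1T+\lambda(\Omega_1+\Omega_2),\qquad
 C_2=\I\lambda(\Omega_1+\Omega_2),
\]
\[
 T_j=\{\,\{f,S_jf+C_jf+m\};\ f\in\sD,\ m\in\sM_j\,\}.
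\]
Since $C_jf+m\perp\sD$, the relations $T_j$ are symmetric. Since
$C_1+\I C_2=P_1T$, one has $A=T_1+\I T_2$. The projection of
$S_jf+C_jf+m$ onto $\sZ_j$ has norm at least $(\lambda-\|T\|)\|f\|_\sD$.
As $S_j$ and $C_j$ are bounded on $\sD$ and $\sM_j$ is closed, it follows
that $T_j$ is closed.

\textit{Step 3.} For $y\in\sH_1=\mul T_j^*$ let $\nu_j(y)$ be the class
of $\{0,y\}$ in $\sK_j=T_j^*/T_j$. The map $\nu_j$ has a neutral range,
and it is injective on $\sZ_j$ because $\mul T_j=\sM_j$. So both
deficiency indices of $T_j$ are infinite. Let $\sE=\sE(T_1,T_2)$, and
note that $[\{f,g\},\{0,y\}]=\I(f,y)$. Every element of $\sE_j$ has a
representative $\{f,g\}$ with $f\in\sD$, so $\sE_j$ is orthogonal to
$\nu_j(\sZ_j)$. Furthermore, $\sE$ is orthogonal to all pairs
$(\nu_1(y),-\nu_2(y))$ with $y\in\sZ_1$. By Lemma~\ref{formula}\,(ii) all
three indices are $-\infty$. Theorem~\ref{avoid} and
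Lemma~\ref{dict}\,(i) complete the proof.
\end{proof}

\begin{corollary}
A closed formally domain tight relation $A$ in a separable space $\sH$
has a selfadjoint Cartesian decomposition in $\sH$ if
$\dim\mul A^*=\infty$. It always has one when regarded as a relation in
$\sH\oplus\ell^2$.
\end{corollary}

\subsection{Domains whose closure has finite codimension}

Let $A$ be formally domain tight with $\dim\mul A^*<\infty$. One more
invariant is needed. Let $\sQ$ be the space of all differences
$y_1-y_2$, where $y_1,y_2\in\sH_0$ are such that
\[
 f\mapsto(S_1f,y_1)+\I(S_2f,y_2),\qquad f\in\dom A,
\]
is bounded in the norm of $\sH$. It contains $\dom S_1^*+\dom S_2^*$.
Define the integer
\begin{equation}\label{defr}
 r(A)=\max\Bigl\{0,\ \dim(\mul A^*\ominus\mul A^{**})
 -\dim\frac{\sQ}{\dom S_1^*+\dom S_2^*}\Bigr\}.
\end{equation}
It vanishes if $A$ is densely defined or domain tight, since then
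$\mul A^*=\mul A^{**}$.

\begin{theorem}\label{thmC}
Let $A$ be a relation in a separable Hilbert space with
$\dim\mul A^*<\infty$. Then $A$ has a selfadjoint Cartesian decomposition
if and only if all of the following conditions hold:
\begin{enumerate}
\item $A$ is a formally domain tight operator range;
\item $\dom S_1\cap\dom S_2=\dom A$;
\item each of $S_1$ and $S_2$ has equal deficiency indices in $\cdom A$;
\item the subspace $\sE=\sE(S_1,S_2)$ in \eqref{defE} satisfies
\[
 \ind\sE_1\le0,\qquad\ind\sE_2\le0,\qquad\ind\sE\le-r(A).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{nec}, condition (i) may be assumed throughout.

\textit{Step 1.} The space $\mul A$ is finite-dimensional and orthogonal
to $\dom A$. So $A=A'\hoplus A_{\rm mul}$, where $A'$ is an operator in
$\sH\ominus\mul A$ with the same $S_1$, $S_2$, and $r$. By
Lemma~\ref{stenger}, compression turns a selfadjoint Cartesian
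decomposition of $A$ into one of $A'$. Conversely, adding $A_{\rm mul}$
to both components of a decomposition of $A'$ gives one of $A$. Thus it
may be assumed that $A$ is an operator. By Lemma~\ref{nec} the components
are then operators as well.

\textit{Step 2.} Let $\sP$ be the linear space of all
$(e,y_1,y_2)\in\sH_1\times\sH_0\times\sH_0$ for which
\[
 f\mapsto(Af,e)-(S_1f,y_1)-\I(S_2f,y_2),\qquad f\in\dom A,
\]
is bounded in the norm of $\sH$. The triples with $e=0$ have exactly the
differences $y_1-y_2\in\sQ$. Moreover, $(e,y,y)\in\sP$ if and only if
$e-y\in\dom A^*$. Since $\sH_1$ is finite-dimensional,
\[
 \sN:=P_1(\dom A^*)=\mul A^*\ominus\mul A^{**}.
\]
Subtracting triples of these two kinds shows that for $(e,y_1,y_2)\in\sP$
\begin{equation}\label{QN}
 y_1-y_2\in\sQ\quad\Longleftrightarrow\quad e\in\sN .
\end{equation}
If (ii) holds, then $\dom A$ is complete in the norm
$(\|f\|^2+\|S_1f\|^2+\|S_2f\|^2)^{1/2}$. This norm is therefore
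equivalent to that of $\sD$ in \eqref{param}, and $A$ is bounded with
respect to it. By the Riesz theorem every $e\in\sH_1$ then occurs in some
triple of $\sP$.

\textit{Step 3.} A selfadjoint Cartesian decomposition exists if and only
if there are selfadjoint extensions $V_j$ of $S_j$ in $\sH_0$ and linear
maps $\eta_j:\sH_1\to\sH_0$ such that
\begin{gather}
 \dom V_1\cap\dom V_2=\dom A,\label{c1}\\
 (e,\eta_1e,\eta_2e)\in\sP,\qquad
 (\eta_1-\eta_2)e\notin\dom V_1+\dom V_2,\qquad0\ne e\in\sH_1.\label{c2}
\end{gather}

Indeed, let $A=U_1+\I U_2$. The compressions $V_j$ of $U_j$ to $\sH_0$
are selfadjoint by Lemma~\ref{stenger}. They satisfy \eqref{c1}, and they
extend $S_j$ by the uniqueness noted in Subsection~\ref{reim}. Since
$\dom U_j$ is dense, $P_1(\dom U_j)=\sH_1$. So there are linear maps
$\eta_j$ with
\begin{equation}\label{domU}
 \dom U_j=\dom V_j\dotplus\{\,e-\eta_je;\ e\in\sH_1\,\}.
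\end{equation}
For $f\in\dom A$ one has
$(U_jf,e)=(S_jf,\eta_je)+(f,U_j(e-\eta_je))$, which gives the first
condition in \eqref{c2}. In view of \eqref{domU}, the second condition
says exactly that $\dom U_1\cap\dom U_2\subset\sH_0$.

Conversely, let \eqref{c1} and \eqref{c2} hold. Then there is
$Z\in\bB(\sH_0,\sH_1)$ with
\[
 P_1Af=\eta_1^*S_1f+\I\eta_2^*S_2f+Zf,\qquad f\in\dom A .
\]
The operators $W_j=I+\eta_jP_1$ are boundedly invertible. Hence
\[
 U_1=W_1^*(V_1\oplus0)W_1+ZP_0+Z^*P_1,\qquad U_2=W_2^*(V_2\oplus0)W_2
\]
are selfadjoint, with the domains \eqref{domU}. By \eqref{c1} and
\eqref{c2} these domains intersect in $\dom A$. There
$(U_1+\I U_2)f=P_0Af+P_1Af=Af$.

\textit{Step 4.} Extensions $V_j$ exist precisely when (iii) holds; let
$\sL$ be their Lagrangian pair. By Lemma~\ref{dict}, condition \eqref{c1}
is equivalent to (ii) together with $\sE\cap\sL=\{0\}$. Assume this. Then
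maps $\eta_j$ with \eqref{c2} exist if and only if
\begin{equation}\label{count}
 \dim\sQ/(\dom V_1+\dom V_2)\ge\dim\sN .
\end{equation}
Necessity follows from \eqref{QN}. For sufficiency, extend a basis of
$\sN$ to a basis of $\sH_1$ and choose a triple in $\sP$ for each basis
vector. For the basis vectors in $\sN$ the differences $y_1-y_2$ can be
prescribed freely in $\sQ$; make them linearly independent modulo
$\dom V_1+\dom V_2$. Define $\eta_j$ by linear extension. If
$(\eta_1-\eta_2)e$ lies in $\dom V_1+\dom V_2\subset\sQ$, then $e\in\sN$
by \eqref{QN}, and hence $e=0$.

By Lemma~\ref{dict}\,(ii) and \eqref{defr}, the inequality \eqref{count}
says that $\codim(\sE+\sL)\ge r(A)$. Theorem~\ref{avoid} now shows that a
suitable $\sL$ exists if and only if (iv) holds.
\end{proof}

\begin{corollary}\label{fin}
Let $A$ be densely defined and formally domain tight, and let $S_j$ have
finite deficiency indices $(n_j,n_j)$. Then $A$ has a selfadjoint
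Cartesian decomposition if and only if $\dom S_1\cap\dom S_2=\dom A$ and
the inequalities \eqref{three} hold.
\end{corollary}

\begin{proof}
The domain identity gives $A=S_1+\I S_2$, which is an operator range. It
also identifies $\sE_1$, $\sE_2$, and $\sE$ with the quotients in
\eqref{three}. Finally, $\dim\sK_j=2n_j$.
\end{proof}

\begin{corollary}
Let $A$ be a closed domain tight relation with $\dim\mul A^*<\infty$.
Then $A$ has a selfadjoint Cartesian decomposition if and only if each of
$S_1$ and $S_2$ has equal deficiency indices.
\end{corollary}

\begin{proof}
One has $\dom S_1^*\cap\dom S_2^*\subset\dom A^*=\dom A$. Hence (ii) in
Theorem~\ref{thmC} holds, $\sE=\{0\}$, and $r(A)=0$.
\end{proof}

The index obstruction disappears when the components are only required to
be essentially selfadjoint.

\begin{proposition}
A densely defined formally domain tight operator $A$ has a Cartesian
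decomposition with essentially selfadjoint components if and only if each
of $S_1$ and $S_2$ has equal deficiency indices.
\end{proposition}

\begin{proof}
The closures of such components extend $S_1$ and $S_2$, which gives
necessity. For sufficiency put $\sD=\dom A$. It is enough to find
selfadjoint extensions $U_j$ of $S_j$ with cores $\sD+\Lambda_j$ which
intersect in $\sD$. By symmetry, let the deficiency indices satisfy
$n_1\le n_2$. Take any $U_1$, and let $\Lambda_1$ be spanned by $n_1$
vectors, or by a sequence if $n_1=\infty$.

If $n_2<\infty$, the image of $(\sD+\Lambda_1)\cap\dom S_2^*$ in $\sK_2$
has dimension at most $n_2$. By Theorem~\ref{avoid} it meets some
Lagrangian subspace $U_2/S_2$ trivially. Let $\Lambda_2$ be a complement
of $\dom S_2$ in $\dom U_2$.

If $n_2=\infty$, take any $U_2$. The quotient $\dom U_2/\dom S_2$ has
uncountable algebraic dimension. So there is a sequence $(v_k)$, dense in
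$\dom U_2$ for the graph norm, with
$v_k\notin\dom S_2+\Lambda_1+\lin\{v_1,\dots,v_{k-1}\}$. Let $\Lambda_2$
be its span.
\end{proof}

\subsection{Some examples without a selfadjoint decomposition}

Every relation below is a formally domain tight operator range.

\begin{example}
If $G$ is compact and of infinite rank, then $\{0\}\times\ran G$ violates
the condition on $\mul A$ in Theorem~\ref{thmB}. The zero operator on a
dense nonclosed operator range violates only (ii) in Theorem~\ref{thmC}.
The zero operator on a closed hyperplane has $\ind\sE=0$ and $r(A)=1$, so
it violates only the last inequality in (iv).
\end{example}

\begin{example}
In $L^2(0,\infty)$ let $Au=-u''+u'$ on $H^2\cap H^1_0$. Then $A$ is
closed, and $A^*u=-u''-u'$ on the same domain. The operator $S_2$ is
$-\I\,d/dx$ on $H^1_0$, which has unequal deficiency indices. Hence even
a closed domain tight operator need not have a selfadjoint Cartesian
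decomposition.
\end{example}

\begin{example}
Let $S$ be as in Example~\ref{ex2}, and let $W$ be the closed weighted
shift $We_n=n^2e_{n+1}$, $n\ge1$, in $\ell^2$. It is domain tight. The
closures of its real and imaginary parts are unitarily equivalent to the
Jacobi operator with zero diagonal and off-diagonal entries $a_n=n^2/2$.
Since $\sum1/a_n<\infty$ and $a_{n-1}a_{n+1}\le a_n^2$, their deficiency
indices are $(1,1)$ by Berezanski\u{\i}'s test \cite[Chapter~VII]{Be}.
Computing the dimensions in \eqref{three} gives
\[
\begin{array}{c|cccc}
 A & S & \I S & (1+\I)S & W\\ \hline
 (\ind\sE_1,\ind\sE_2,\ind\sE) & (1,0,1) & (0,1,1) & (-1,-1,0) & (-1,-1,-2)
\end{array}
\]
and these triples add under finite orthogonal sums. Thus the closed
operators
\[
 S\oplus S\oplus W,\qquad\I S\oplus\I S\oplus W,\qquad
 S\oplus\I S\oplus(1+\I)S
\]
have the triples $(1,-1,0)$, $(-1,1,0)$, and $(0,0,2)$. Each satisfies
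(i)--(iii) in Theorem~\ref{thmC} and violates exactly one of the three
inequalities. On the other hand, $S\oplus W$ has the triple $(0,-1,-1)$.
It therefore has a selfadjoint Cartesian decomposition, although its
summand $S$ has none.
\end{example}

\end{document}
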